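\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\w}[1]{\mathsf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{$GI$-graphs over an arbitrary base graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $GI$-graphs of Conder, Pisanski and \v Zitnik consist of $n$ copies of a complete graph, joined by cycles. We replace the complete graph by an arbitrary connected graph $H$. Given a non-zero element $j_s$ of $\bZ_n$, different from $n/2$, for each vertex $s$ of $H$, the graph $GI(H;n;j)$ has vertex set $V(H)\times\bZ_n$, and $(s,v)$ is adjacent
\begin{itemize}
\item to $(t,v)$, for every neighbour $t$ of $s$ in $H$, and
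\item to $(s,v+j_s)$ and $(s,v-j_s)$.
\end{itemize}
We prove that the connected edge-transitive graphs of this form are exactly the Cartesian powers of a cycle, of one of the seven arc-transitive generalized Petersen graphs, or of one of two $4$-valent graphs on $55$ and $165$ vertices, together with the remaining hypercubes. This follows from a structure theorem for the automorphisms that mix the two kinds of edges. We also describe the full automorphism group, for every $H$, whenever all $j_s$ are units or the graph avoids nine explicit configurations. The latter condition always holds if $n$ is not divisible by $4$, $5$ or $11$.
\end{abstract}

\section{Introduction}

The generalized Petersen graph $G(n,k)$ is made of two rims, each with $n$ vertices, and a matching of spokes between them. Frucht, Graver and Watkins \cite{FGW} found its automorphism group. They showed that for $1\le k<n/2$ it is edge-transitive precisely when $(n,k)$ is one of
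\begin{equation}\label{seven}
(4,1),\ (5,2),\ (8,3),\ (10,2),\ (10,3),\ (12,5),\ (24,5).
\end{equation}
Allowing an arbitrary span on both rims gives the $I$-graphs. By a theorem of Boben, Pisanski and \v Zitnik \cite{BPZ}, a connected $I$-graph in which neither span is a unit is not edge-transitive, so the list does not grow.

Conder, Pisanski and \v Zitnik \cite{CPZ} took $t$ rims, or \emph{layers}, and used complete graphs $K_t$ as spokes. They proved that for $t\ge3$ only one connected graph, namely $K_3\cp K_3$, has an automorphism taking a layer edge to a spoke edge. From this they obtained all the automorphism groups, and characterised the vertex-transitive graphs and the Cayley graphs in the family.

Other spokes have been considered as well. Lovre\v ci\v c-Sara\v zin, Pacco and Previtali \cite{LPP} studied symmetries in the case where the spokes are cycles. That case includes the metacirculants ${\rm MSY}(m,n;r,0)$. In the classification of edge-transitive ${\rm MSY}$ metacirculants reported by Wilson and Poto\v cnik \cite[\S13.2.1]{WP}, two of the four sporadic examples are ${\rm MSY}(5,11;5,0)$ and ${\rm MSY}(5,33;16,0)$. We call these $X_{11}$ and $X_{33}$. Arbitrary spokes occur in the circulant foliations of Kwon, Mednykh and Mednykh \cite{KMM}, whose concern is the number of spanning trees. We know of no earlier classification of symmetries for arbitrary spokes.

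In this paper the spoke is any connected graph $H$. The argument of \cite{CPZ} recognises spoke edges by the cliques containing them, so it is no longer available, and automorphisms that mix the two kinds of edges now occur in every valence. Nevertheless they can be controlled. We show that the images of the layer edges under all automorphisms form a graph whose components are Cartesian products of cycles, copies of $K_2$, graphs from (\ref{seven}), and copies of $X_{11}$ and $X_{33}$ (Theorem~\ref{thm:product}). This gives the complete list of edge-transitive graphs, with no restriction on $H$, $n$ or the spans (Theorem~\ref{thm:ET}).

We then determine the automorphism group when none of the nine graphs just named arises from a subgraph of $H$ (Theorem~\ref{thm:affine}), and when all spans are units (Theorem~\ref{thm:units}). We also extend the criteria of \cite{CPZ} for primitive graphs to be vertex-transitive or Cayley (Theorem~\ref{thm:VT}). The one case in which we do not obtain the whole group is described in Section~\ref{sec:remarks}.

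The use of the natural $8$-cycles goes back to \cite{FGW}, and Lemma~\ref{lem:morris} is a form of the theorem of Morris \cite{Morris} on which \cite{CPZ} relies. Our proofs use no computer calculations.

\section{Definition of the graphs and their properties}

Let $H$ be a finite connected simple graph and let $n\ge3$. For each vertex $s$ of $H$ choose a \emph{span} $j_s\in\bZ_n$ with $2j_s\ne0$. The \emph{$GI$-graph} $X=GI(H;n;j)$ has vertex set $V(H)\times\bZ_n$, \emph{spoke edges} $(s,v)(t,v)$ for $st\in E(H)$, and \emph{layer edges} $(s,v)(s,v+j_s)$. The copies of $H$ on the sets $V(H)\times\{v\}$ are the \emph{spokes}. The set $\{s\}\times\bZ_n$ is the \emph{layer} $s$, and it induces a union of \emph{layer cycles}.

The graph $X$ is connected if and only if the spans generate $\bZ_n$. Otherwise it consists of isomorphic connected $GI$-graphs, and its group is a wreath product. So we always assume that $X$ is connected. Changing the signs of spans, or multiplying them all by a unit, gives an isomorphic graph. In this notation
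\[
G(n,k)=GI(K_2;n;1,k),\qquad X_n=GI(C_5;n;1,2,4,8,16)\quad(n=11,33).
\]

For $x=(s,v)$ write $\pi(x)=v$ and $j(x)=j_s$. The \emph{slope} of an arc $xy$ is $\pi(y)-\pi(x)$, and is non-zero exactly for layer edges. The \emph{rotation} $\rho(s,v)=(s,v+1)$ is an automorphism. The power of $\rho$ that takes $x$ to $y$, where $xy$ is a layer edge, is the \emph{translation along} $xy$. The \emph{reflection at} $x$ is the automorphism $(s,v)\mapsto(s,2\pi(x)-v)$. It fixes the spoke of $x$ pointwise, and at each vertex of that spoke it interchanges the two layer edges and fixes all other edges.

The \emph{projection} of a walk is obtained by deleting its layer edges and moving each remaining edge, by a power of $\rho$, into the spoke where the walk starts. We often regard it as a walk in $H$. Projection shortens any walk that contains a layer edge. Hence spokes are \emph{convex}: they contain every shortest path between two of their vertices. Note that a non-empty intersection of convex subgraphs is connected.

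\begin{Lemma}\label{lem:short}
{\em (a)} No closed walk has exactly one layer edge. A walk of length at most $2$ between distinct vertices of a layer stays in that layer.

{\em (b)} A triangle containing a layer edge is a layer cycle. A $4$-cycle containing a layer edge is either a layer cycle, or consists of a spoke edge, its image under a translation, and two layer edges.

{\em (c)} A spoke edge $xy$ and a layer edge at $x$ lie on a common $4$-cycle if and only if $j(y)=\pm j(x)$.
\end{Lemma}
\begin{proof}
The slopes on a closed walk have sum $0$, and its projection cannot have length $1$. All the assertions follow from this and the condition $2j_s\neq0$.
\end{proof}

Given an edge $st$ of $H$, put $x_v=(s,v)$ and $y_v=(t,v)$. For $a=\pm j_s$ and $b=\pm j_t$ we have the \emph{octagon}
\begin{equation}\label{oct}
x_0,\ y_0,\ y_b,\ x_b,\ x_{a+b},\ y_{a+b},\ y_a,\ x_a,\ x_0 .
\end{equation}
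This closed walk is an $8$-cycle when $a\ne\pm b$.

Transporting the coordinates of $X$ by an automorphism gives another description of $X$ as a $GI$-graph. We call these descriptions \emph{frames}. They form a finite set, permuted by $\Aut(X)$. Each frame $P$ has its own $\pi_P$, $j_P$, $\rho_P$, spokes, slopes, translations and reflections, and we call its layer edges \emph{$P$-edges}.

\begin{Lemma}\label{lem:rung}
Let $P$ and $P'$ be frames, let $xy$ be a $P'$-edge but not a $P$-edge, and put $b=j_P(y)$. If $x$ and $\rho_P^{\,b}x$ lie in the same $P'$-spoke, then $b=\pm j_P(x)$.
\end{Lemma}
\begin{proof}
The path $x,y,\rho_P^{\,b}y,\rho_P^{\,b}x$ leaves that spoke and returns to it, so its $P'$-projection has length at most $1$. Hence $x$ is adjacent to $\rho_P^{\,b}x$.
\end{proof}

\begin{Lemma}[cf.\ \cite{Morris}]\label{lem:morris}
Let $J$ generate a finite cyclic group $D$, and let $\psi$ be a permutation of $D$ such that $(\psi(v+ia))_{i\in\bZ}$ is an arithmetic progression for all $v\in D$ and $a\in J$. Then $\psi(v)=uv+c$ for a unit $u$ and a constant $c$.
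\end{Lemma}
\begin{proof}
Each such progression has a difference of the same order as $a$. So $\psi$ maps each coset of $\langle a\rangle$ affinely onto a coset of $\langle a\rangle$. Every Sylow subgroup lies in some $\langle a\rangle$, so the same holds for cosets of Sylow subgroups. Thus each primary component of $\psi(v)$ depends only on the same component of $v$, and does so affinely.
\end{proof}

We also use the theorem of Sabidussi and Vizing \cite[Chapter 6]{HIK}. It says that a connected graph is uniquely a Cartesian product of prime graphs, and that its automorphism group is generated by automorphisms of the factors and interchanges of isomorphic factors.

\section{The $2$-arc-transitive $GI$-graphs}

An \emph{$r$-arc} is a walk of length $r$ that never immediately retraces an edge. The following graphs will be the building blocks in the general case.

\begin{Theorem}\label{thm:2AT}
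The $2$-arc-transitive $GI$-graphs are the cycles, the hypercubes $Q_m$ with $m\ge3$, the graphs $G(n,k)$ in {\em(\ref{seven})}, and $X_{11}$ and $X_{33}$. For hypercubes $n=4$. In the other cases the parameters are $(K_1;n;1)$, $(K_2;n;1,k)$ or $(C_5;n;1,2,4,8,16)$, up to relabelling, signs and multiplication by a unit. In particular, $n$ is determined by the graph.
\end{Theorem}
\begin{proof}
Let $X$ be $2$-arc-transitive, so that $H$ is regular, of valence $d$ say, and put $G=\Aut(X)$. The case $d=0$ is trivial. The case $d=1$ is settled by the results of \cite{FGW,BPZ} quoted above, as the reflections make an edge-transitive example $2$-arc-transitive. Suppose $d\ge2$.

A vertex stabiliser is $2$-transitive on the neighbours and induces a transposition, so it induces the full symmetric group. By Lemma~\ref{lem:short} there are no triangles. If there is a $4$-cycle, then every two consecutive layer edges lie on one, so $n=4$ and $X=C_4\cp H$. By edge-transitivity all prime factors are then $K_2$, and $X$ is a hypercube. So let $X$ have girth $g\ge5$. Then the octagons are cycles, and $g\le8$.

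Describe walks by words in $\w L$ (layer edge) and $\w S$ (spoke edge). An $\w{SLS}$ arc visits layers $r,s,t$ in turn. Call it \emph{returning} if $r=t$, and \emph{passing} otherwise.

A girth cycle containing a layer edge projects to a closed walk of length less than $g$, which therefore runs over a tree. Each edge of the tree is used at least twice, and the cycle has a layer edge over each leaf. So the tree is a path with at most three edges, and three edges occur only for the word $(\w{LSSS})^2$. This gives two facts about a passing arc over $r,s,t$.
\begin{itemize}
\item[(A)] If it lies on a girth cycle, then $g\ge7$, the tree is the path $r,s,t$, and the arc is preceded and followed on the cycle by layer edges.
\item[(B)] If $g=7$, it lies on at most one girth cycle, since $j_s=\pm j_r\pm j_t$ holds for at most one choice of signs. If it lies on one, then each returning arc over $s,r,s$ lies on at least two, since the layer edge in $s$ can be taken before or after the visit to $t$.
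\end{itemize}

\emph{Step 1: $X$ is not $3$-arc-transitive.}
Otherwise all $3$-arcs lie on the same number $\lambda\ge1$ of girth cycles, and $g=8$ by (A) and (B). On a girth cycle, each passing path is flanked by two $\w{LSL}$ paths. Each $\w{LSL}$ path flanks at most one passing path, as only one of its layer edges can lie over the middle of the tree. The octagons contain $\w{LSL}$ paths but no passing paths. Now $X$ has $2d|V(X)|$ undirected $\w{LSL}$ paths and $d(d-1)|V(X)|$ undirected passing paths. Hence $2d\lambda>2d(d-1)\lambda$, which is false.

\smallskip
\emph{Step 2: straight and bent arcs.}
The stabiliser of an arc $xy$ induces $\Sym(d+1)$ on the other neighbours of $x$, and also on the other neighbours of $y$. Non-trivial normal subgroups of $\Sym(d+1)$ are transitive, so by Step 1 the two actions have the same kernel. The resulting isomorphism preserves transpositions, because $xy$ is a spoke edge in some frame and we may use a reflection. So it is induced by a unique bijection $\beta_{xy}$ between the two sets of neighbours.

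Call the $3$-arcs $(p,x,y,\beta_{xy}p)$ \emph{straight}, and the others \emph{bent}. Both classes are orbits of $G$, closed under reversal, and each $2$-arc has a unique straight extension. A longer walk is straight if all its $3$-arcs are. Across a spoke edge, $\beta_{xy}$ commutes with the reflection, so it matches layer edges with layer edges. Thus $\w{LSS}$ arcs are bent, and exactly one of the two $\w{LSL}$ extensions of an $\w{LS}$ arc is straight.

We claim that some $\w{LLL}$ arc is bent. If not, the layer cycles are straight, so they have equal lengths and each fills its layer. Choose a frame $P'$ whose two layer edges at a vertex $x$ are spoke edges of $X$. The layer cycle through $x$ is straight and has two consecutive edges in a $P'$-spoke, so it lies in that spoke. Lemmas~\ref{lem:rung} and~\ref{lem:short}(c) now give a $4$-cycle, a contradiction.

The rotations and reflections are transitive on the $\w{LL}$ arcs in a layer $s$. So if the $\w{LLL}$ arcs in $s$ are bent, the straight extensions of these $\w{LL}$ arcs all enter one layer, which we denote by $s^*$. Every $\w{SLS}$ arc over $s^*,s,t$ is then bent. In particular, there is a bent returning arc and there is a bent passing arc.

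\smallskip
\emph{Step 3: $g\ne8$.}
Suppose $g=8$. Call a $4$-arc \emph{mixed} if its first $3$-arc is straight and its second is bent. A mixed arc is determined by its second $3$-arc, so $G$ is transitive on mixed arcs.

In an octagon, the returning arcs alternate with $\w{LSL}$ arcs, and the latter are alternately straight and bent. So each octagon contains a mixed arc. Some $\w{SSSL}$ arc is mixed too, and so each octagon is mapped by $G$ onto a cycle $(\w{LSSS})^2$. In such a cycle every second $3$-arc is $\w{LSS}$ or $\w{SSL}$, so no two consecutive $3$-arcs are straight. It follows that all returning arcs are bent.

Now take an $\w{SL}$ arc from a layer $r$ into a layer $s$, with $r\ne s^*$ if $s^*$ is defined. Its straight extension must be a passing arc. Adding a further spoke edge gives a mixed arc, which therefore lies on a girth cycle. This contradicts (A).

\smallskip
\emph{Step 4: girth cycles are straight.}
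There is a bent passing arc, so this follows from (A) if $g\le6$. Suppose $g=7$ and bent arcs lie on girth cycles. By (B) each lies on exactly one, while some returning arc lies on at least two. Thus straight arcs lie on at least two. By (B) again, every passing arc is bent, and hence every returning arc lies on at least two girth cycles. But some returning arc is bent, a contradiction.

\smallskip
\emph{Step 5: the parameters.}
For an edge $st$ of $H$, take a girth cycle through an $\w{LS}$ arc over $st$. It contains no $\w{LSS}$ and has length at most $7$, so it has exactly two spoke edges. These separate two runs of layer edges, of total length $g-2\ge3$. A run has length at most $2$, since $\w{LLL}$ and $\w{LLS}$ cannot both be straight in one layer. A run of length $2$ in layer $s$ means that $t=s^*$.

Therefore every edge of $H$ has the form $ss^*$, and $|E(H)|\le|V(H)|$. So $H$ is a cycle, $s\mapsto s^*$ runs around it, $g=5$, and $j_{s^*}=\pm2j_s$. The girth cycle through an $\w{SS}$ arc is straight, so it is a spoke, and $H=C_5$. We may now take $j_s=2^s$, where $32\equiv\pm1$ mod $n$. As there are no triangles, $n\in\{11,31,33\}$.

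The girth cycles are the spokes and the images under rotations and reflections of the pentagons
\begin{equation}\label{pent}
(s,0),\ (s,2^s),\ (s,2^{s+1}),\ (s+1,2^{s+1}),\ (s+1,0).
\end{equation}
Denote the edges at $(s,v)$ by $+$ and $-$ (slopes $\pm2^s$), $\w F$ (to layer $s+1$) and $\w B$ (to layer $s-1$). From these pentagons we read off $\beta$:
\[
\begin{array}{ll}
\text{along }\w F: & \pm\mapsto\pm,\quad \w B\mapsto\w F;\\
\text{along }\pm: & \mp\mapsto\w F,\quad \w F\mapsto\pm,\quad \w B\mapsto\w B.
\end{array}
\]
Transport the edge $-$ around (\ref{pent}). It becomes in turn $\w F,+,+,\w F,\w B$. So transport interchanges the two edges that leave the pentagon at its starting vertex. Transport around a spoke does this if and only if $32\equiv-1$ mod $n$. Since $G$ is transitive on girth cycles, $n\ne31$.

\smallskip
\emph{Step 6: existence.}
The graphs $X_{11}$ and $X_{33}$ are known to be edge-transitive \cite{WP}. Here is a direct proof that they are $2$-arc-transitive. The graph $X_{33}$ is the Cayley graph of
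\[
R=\bZ_{33}\rtimes\bZ_5=\langle\, a,e\mid e^5=1,\ eae^{-1}a^2=1\,\rangle ,
\]
where the two relations imply $a^{33}=1$. So filling in the above pentagons gives a simply connected complex. Define $\beta$ by the table, and let it fix the edge along which we move. Then transport around any of these pentagons interchanges its two edges at the starting vertex, and interchanges the other two.

Hence any bijection between the edges at two vertices can be continued along walks by means of $\beta$, and is unchanged after going around a pentagon. It therefore extends to an automorphism. So $X_{33}$ is $2$-arc-transitive. By Step 2 the extension is unique, and $|G|=24\cdot165$.

The subgroup $M$ generated by $R$ and a reflection has index $12$ in $G$, and has unique subgroups of orders $3$ and $11$. As $\Sym(12)$ has no element of order $33$, the kernel of $G$ on the cosets of $M$ contains $\rho^3$ or $\rho^{11}$. So $\langle\rho^3\rangle$ or $\langle\rho^{11}\rangle$ is normal in $G$. The first is not, because the ends of a bent $\w{LLL}$ arc lie in one of its orbits and the ends of an $\w{LSS}$ arc do not. Thus $G$ acts $2$-arc-transitively on $X_{33}/\langle\rho^{11}\rangle=X_{11}$.
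\end{proof}

\section{Automorphisms of $GI$-graphs}

As in \cite{CPZ}, an automorphism is \emph{skew} if it takes some layer edge to a spoke edge. Let $X^*$ be the spanning subgraph formed by the layer edges of all frames. So $X$ has a skew automorphism if and only if $X^*$ contains a spoke edge.

Say that two edges at a vertex $x$ form a \emph{pair} if they are the layer edges at $x$ of some frame. If $\{e,f\}$ and $\{f,f'\}$ are distinct pairs, then a reflection interchanging $f$ and $f'$ shows that $\{e,f'\}$ is a pair. So the edges of $X^*$ at $x$ fall into \emph{blocks}, and two edges form a pair exactly when they lie in one block. The reflections at $x$ induce the direct product of the symmetric groups on these blocks. A frame \emph{occupies} the block containing its pair.

Form a graph whose vertices are the blocks, in which each edge of $X^*$ joins the two blocks that contain it. Its components will be called \emph{sheets}. A translation along an edge takes the block containing that edge at one end to the block containing it at the other end, so it preserves the sheet. It follows that the stabiliser $G_Y$ of a sheet $Y$ in $\Aut(X)$ is $2$-arc-transitive on $Y$, and induces the full symmetric group on each block.

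\begin{Lemma}\label{lem:total}
A frame that occupies one block of a sheet occupies all of them.
\end{Lemma}
\begin{proof}
Suppose $P$ occupies a block $B'$ of the sheet $Y$, but not an adjacent block $B$. The edge joining them is not a $P$-edge, so $Y$ has valence $k\ge3$. Using the coordinates of $P$ as in (\ref{oct}), let this edge be $x_0y_0$, with $B$ at $x_0$. Let $C$ be the block that $P$ occupies at $x_0$. Say that two consecutive edges form a \emph{bad corner} if their blocks at the common vertex are the images of $B$ and $C$, in either order, under an automorphism.

No triangle has a bad corner, by Lemma~\ref{lem:short}(b). Neither has any $4$-cycle. Otherwise, by using reflections, we find a $4$-cycle through $x_ax_0y_0$, and it continues along a $P$-edge at $y_0$. Its two edges at $y_0$ lie in $B'$, so it is a layer cycle of some frame, and then $B=C$.

Consider an $r$-arc $B_0,\dots,B_r$ of $Y$ in which $P$ occupies only $B_r$. We claim that its stabiliser is transitive on the $k-1$ extensions beyond $B_r$. Let $D_r$ be the stabiliser of $B_{r-1}$ and $B_r$ in $G_Y$, and for $i=r-1,\dots,0$ let $D_i$ be the kernel of $D_{i+1}$ on the edges of $B_i$. Then $D_r$ induces $\Sym(k-1)$ on the extensions, and $D_0$ contains a reflection of $P$, which induces a transposition. A normal subgroup of $\Sym(k-1)$ containing a transposition is the whole group. So every $D_i$ induces $\Sym(k-1)$, which proves the claim.

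Taking $r=1$ shows that $G_Y$ is $3$-arc-transitive. If each unoccupied block of $Y$ had at most one occupied neighbour, there would be such arcs for every $r$. By induction $G_Y$ would be $r$-arc-transitive for every $r$, which is impossible in a finite graph of valence at least $3$. So $Y$ has a $3$-arc, through vertices $z_0,z_1,z_2,z_3$, in which $P$ occupies all the blocks except the one at $z_1$, and $z_2z_3$ is a $P$-edge.

Map the $3$-arc $x_0,y_0,y_b,x_b$ of $Y$ onto this one. The octagon (\ref{oct}) is mapped to a closed walk
\[
z_0,\ z_1,\ z_2,\ z_3,\ w_3,\ w_2,\ w_1,\ w_0,\ z_0 ,
\]
in which $w_3,w_2,w_1,w_0$ runs along a sheet, and the corners at $z_0,z_3,w_3,w_0$ are bad. Also $P$ is mapped to a frame $P'$ for which $w_0z_0$ and $z_1z_2$ are $P'$-edges, while $z_0z_1$ is not.

Neither $z_0w_0$ nor $z_3w_3$ is a $P$-edge. By Lemma~\ref{lem:short}(a), the path $w_3,\dots,w_0$ contains a $P$-edge. So the $P$-projection is a closed walk
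\[
z_0,\ z_1,\ z_2,\ p,\ \dots,\ w_0,\ z_0
\]
whose part from $p$ to $w_0$ has length at most $2$. Since translations preserve their sheets, the corner at $z_2$ is bad, and so is the corner at $w_0$ if that part is non-trivial. Hence this walk has at most one $P'$-edge besides $w_0z_0$ and $z_1z_2$, namely the first edge of that part when its length is $2$.

If there is no such edge, then $j_{P'}(z_0)=\pm j_{P'}(z_1)$, and the bad corner at $z_0$ lies on a $4$-cycle. If there is one, then the $P'$-projection is a triangle with a bad corner at $z_1$. Both are impossible.
\end{proof}

Thus a sheet has at most one block at each vertex, so we may regard it as a subgraph of $X$, and speak of the frames that occupy it. A sheet not occupied by $P$ lies in a $P$-spoke.

Suppose $P$ occupies $Y$. Let $T$ be a component of $Y$ with the $P$-edges removed, and let $D$ be the subgroup of $\bZ_n$ generated by the spans on $T$. Then $\rho_P^{\,v}$ preserves $Y$ for all $v\in D$, and so $Y$ is a $GI$-graph with base $T$ and group $D$. It is therefore one of the graphs in Theorem~\ref{thm:2AT}. In particular $|D|$ does not depend on $P$, and we call it the \emph{modulus} of $Y$.

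The functions $\pi_P$, for the frames occupying $Y$, separate the vertices of $Y$. Indeed, a common level set in $Y$ is convex in $Y$ and contains no edge.

\begin{Lemma}\label{lem:square}
Any two edges at a vertex that belong to different sheets lie on a common $4$-cycle.
\end{Lemma}
\begin{proof}
By using reflections, we see that for two given sheets at a vertex this holds for all choices of the edges or for none. Say the sheets \emph{clash} in the second case.

Suppose $Y$ and $Z$ clash at $x$. Let $P$ occupy $Y$, let $xy$ be an edge of $Z$, and let $P'$ be a frame for which $xy$ is a $P'$-edge. By Lemma~\ref{lem:short}(c), the sheet $Y_1$ occupied by $P$ at $y$ also clashes with $Z$. Put $a=j_P(x)$ and $b=j_P(y)$. Since $Y$ lies in a $P'$-spoke, Lemma~\ref{lem:rung} shows that $\rho_P^{\,b}$ does not preserve $Y$. Likewise $\rho_P^{\,a}$ does not preserve $Y_1$. As $\bZ_n$ is cyclic, we obtain:
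\begin{itemize}
\item[$(*)$] $Y$ and $Y_1$ have different moduli, and neither of $\langle a\rangle$, $\langle b\rangle$ contains the other.
\end{itemize}
One of $Y$ and $Y_1$ is therefore not a triangle. After renaming the sheets, we may assume that $Z$ is not a triangle. Then no edge of $Z$ lies in a triangle, by Lemma~\ref{lem:short}(b) and Theorem~\ref{thm:2AT}.

Consider the octagon (\ref{oct}) of $P$ with $x_0=x$ and $y_0=y$. The edges $x_0x_a$ and $y_0y_b$ are not $P'$-edges. Nor are $x_ay_a$ and $x_by_b$. To see this, note that they lie in sheets isomorphic to $Z$, and apply $(*)$ to $Z$ and $P'$ along $x_0x_a$ and $y_0y_b$.

We claim that the only $P'$-edges on the octagon are $x_0y_0$ and $x_{a+b}y_{a+b}$. If the latter is a $P'$-edge, then the two edges next to it are not, and the claim holds. Otherwise at least one of $y_ay_{a+b}$ and $x_bx_{a+b}$ is a $P'$-edge.

If only $y_ay_{a+b}$ is, then the translation of $P'$ along $x_0y_0$ maps $x_0,x_a,y_a$ to a path of length $2$ from $y_0$ to $y_{a+b}$. Then $a\in\langle b\rangle$ by Lemma~\ref{lem:short}(a), contrary to $(*)$. The other single edge is excluded in the same way.

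If both are, then the $P'$-projection of the octagon contains a walk of length $3$ from $y_a$ to $x_0$, whose last two edges lie in different sheets. This walk contains a $P$-edge, and $xy$ lies in no triangle, so it contains exactly two $P$-edges. By $(*)$ both lie in the layer of $x$. So they are the last two edges, a contradiction. This proves the claim.

The claim holds for $-a$ as well. Hence the translation of $P'$ along $y_0x_0$ maps $x_{b-a},x_b,x_{b+a}$ to a path of length $2$ from $y_{b-a}$ to $y_{b+a}$, and so $2a=\pm2b$. Then $\langle a\rangle$ and $\langle b\rangle$ have a common subgroup of index at most $2$ in each, so one contains the other. This contradicts $(*)$.
\end{proof}

\begin{Lemma}\label{lem:prod}
Let $U$ be a connected subgraph of $X$ whose vertices are partitioned by sheets contained in $U$, all occupied by the same frames. Suppose that for every other edge $xy$ of $U$, some isomorphism from the sheet of $x$ to that of $y$ takes $x$ to $y$ and moves every vertex along an edge of $U$. Then $U$ is the Cartesian product of one of these sheets with another graph.
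\end{Lemma}
\begin{proof}
These isomorphisms preserve $\pi_P$ for each frame $P$ occupying the sheets, and those functions separate the vertices of a sheet. So any composite of them that maps a sheet to itself is the identity. They therefore identify all the sheets consistently, which gives the product.
\end{proof}

\begin{Theorem}\label{thm:product}
Let $X$ be any connected $GI$-graph. Every component of $X^*$ is the Cartesian product of the sheets through any one of its vertices. Each sheet is a cycle, a hypercube, one of the graphs in {\em(\ref{seven})}, $X_{11}$ or $X_{33}$.
\end{Theorem}
\begin{proof}
We have already proved the second statement. Let $h$ be a translation along an edge $xy$ of a sheet $Z$, and let $Y$ be another sheet at $x$. By Lemmas~\ref{lem:square} and~\ref{lem:short}, the span of the frame of $h$ is constant up to sign on $Y$, so $h$ moves every vertex of $Y$ along an edge. Also an edge $e$ of $Y$ is opposite to $he$ in a $4$-cycle, so $Y$ and $hY$ are occupied by the same frames.

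Thus the sheets at the vertices of a component of $X^*$ all partition the frames in the same way. Colour each edge by the corresponding class of frames. Lemma~\ref{lem:prod} splits off the sheets of one colour as a Cartesian factor, and we repeat with the remaining colours.
\end{proof}

Call an edge of $H$ \emph{exceptional} if its ends have spans $c$ and $\pm kc$, where $c$ has order $m$ and $(m,k)$ occurs in (\ref{seven}). Call a $5$-cycle of $H$ \emph{exceptional} if its spans are $\pm c,\pm2c,\pm4c,\pm8c,\pm16c$ in cyclic order, where $c$ has order $11$ or $33$.

\begin{Corollary}\label{cor:skew}
If $H$ has no exceptional edge or $5$-cycle, and in particular if $n$ is not divisible by $4$, $5$ or $11$, then all sheets are cycles. If also $H$ has no cycle on which the span is constant up to sign, then $X$ has no skew automorphism.
\end{Corollary}
\begin{proof}
Every sheet is the image of one occupied by the defining frame, so the first statement follows from Theorem~\ref{thm:2AT}. A sheet not occupied by that frame lies in a spoke, and has constant span up to sign by Lemma~\ref{lem:square}.
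\end{proof}

\section{Automorphism groups of $GI$-graphs}

\subsection{The edge-transitive case}

\begin{Theorem}\label{thm:ET}
A connected graph is an edge-transitive $GI$-graph if and only if it is a Cartesian power $\Gamma^m$, where either $\Gamma=K_2$ and $m\ge2$, or $m\ge1$ and $\Gamma$ is one of
\begin{gather*}
C_n\ (n\ne4),\quad G(5,2),\quad G(8,3),\quad G(10,2),\quad G(10,3),\\
G(12,5),\quad G(24,5),\quad X_{11},\quad X_{33}.
\end{gather*}
Each of these graphs is arc-transitive, with automorphism group $\Aut(\Gamma)\wr\Sym(m)$.
\end{Theorem}
\begin{proof}
If $X$ is edge-transitive, then $X^*=X$ and all sheets are isomorphic, so Theorem~\ref{thm:product} applies. Conversely, $GI(H;n;j)\cp K$ is a $GI$-graph over $H\cp K$ for any connected $K$, and Cartesian powers of arc-transitive graphs are arc-transitive. Each $\Gamma$ listed has no $4$-cycle, so it is prime, and this gives the group.
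\end{proof}

For complete $H$ with at least two vertices we recover the eight graphs of \cite{CPZ}. When $H$ is a cycle, as in \cite{LPP}, the only edge-transitive graphs are $C_n\cp C_n$, $X_{11}$ and $X_{33}$, whatever the spans.

\subsection{The case where all sheets are cycles}

Call the components of $X-E(X^*)$ the \emph{cores}, and let $\Omega$ be the set of cores. By convexity, the cores are the common level sets of all the functions $\pi_P$. So we may regard these as functions on $\Omega$, which separate its points. The group $\Aut(X)$ acts on $\Omega$, and $\pi_P$ is injective on each orbit of $\langle\rho_P\rangle$.

Assume in this sub-section that all sheets are cycles. Along a sheet, each $\pi_P$ is then an arithmetic progression. Its difference is $0$ unless $P$ occupies the sheet, in which case its order is the length of the sheet.

\begin{Lemma}\label{lem:commute}
For any frames $P$ and $Q$, the function $\pi_Q\circ\rho_P-\pi_Q$ is constant.
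\end{Lemma}
\begin{proof}
Let $e$ be a $P$-arc and $f$ a $P'$-arc, both starting in a core $\omega$. Let $Y$ and $Z$ be their sheets, and let $g$ and $h$ be the translations of $P$ and $P'$ along them. Write $\rho=\rho_P$ and $\pi'=\pi_{P'}$, and let $a$ be the $P$-slope of $e$ and $c$ the $P'$-slope of $f$.

Say that $(e,P)$ and $(f,P')$ \emph{commute} if $gh\omega=hg\omega$. This holds if and only if $gf$ has $P'$-slope $c$, and also if and only if $he$ has $P$-slope $a$. If it holds for every frame $P'$ occupying $Z$, then $f$ and $gf$ have the same slope in every frame, since $Z$ and $gZ$ are occupied by equally many frames. We show that it always holds.

\smallskip
\emph{Case 1: $P$ also occupies $Z$.}
Let $d$ be the $P$-slope of $f$. In the array of cores $\rho^{ia+ld}\omega$, each row ($l$ fixed) and each column ($i$ fixed) follows a sheet. Hence
\[
\pi'(\rho^{ia+ld}\omega)=\pi'(\omega)+i\alpha+lc+il\varepsilon
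\]
for some $\alpha$ and $\varepsilon$, and we need $\varepsilon=0$. Suppose not.

Assume that $P'$ occupies column $i$ but not row $l$. Then it occupies row $l+1$. It also occupies one of the columns $i\pm1$, since $2(c+i\varepsilon)\ne0$. So two consecutive cores of row $l$ lie in one orbit of $\langle\rho_{P'}\rangle$ and have the same value of $\pi'$, which is impossible. The same argument applies with rows and columns interchanged.

As $P'$ occupies column $0$, it therefore occupies all rows and columns. The map $v\mapsto\pi'(\rho^v\omega)-\pi'(\omega)$ is then injective on $\langle a,d\rangle$. It takes values in $\langle a,d\rangle$, since all the slopes have the order of $a$ or of $d$. By Lemma~\ref{lem:morris} it is affine, so $\varepsilon=0$ after all.

\smallskip
\emph{Case 2: some frame occupies both $Y$ and $Z$.}
Let $g'$ and $h'$ be its translations along $e$ and $f$. Applying Case 1 twice gives
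\[
gh\omega=gh'\omega=h'g\omega=h'g'\omega=g'h'\omega=g'h\omega=hg'\omega=hg\omega .
\]

\emph{Case 3: no frame occupies both $Y$ and $Z$.}
Let $x$ be the initial vertex of $e$. The sheet that $P$ occupies at $hx$ is $hY_1$, for some sheet $Y_1$ at $x$. No frame occupies both $Y_1$ and $Z$, since otherwise Case 2 shows that $P$ occupies $Y_1$, and so $Y_1=Y$.

Put $b=j_P(hx)$, $\omega_v=\rho^v\omega$ and $\omega'_v=\rho^vh\omega$. Call the arc $\rho^vf$ from $\omega_v$ to $\omega'_v$ the \emph{rung at} $v$. The sheet $\rho^vY$ runs through the cores $\omega_{v+ia}$, and the sheet $\rho^vhY_1$ runs through the cores $\omega'_{v+lb}$. If the rung at $v$ is a $P'$-edge, then $\pi'$ is constant on both of these sheets.

If $a\in\langle b\rangle$, it follows that the rung at $a$ has $P'$-slope $c$, so we have commutation. If $P$ occupies $hY$, then $Y_1=Y$ and $\langle a\rangle=\langle b\rangle$, with the same result. If $b\in\langle a\rangle$, then the rung at $b$ has $P'$-slope $c$, so $hY$ passes through $\omega'_0$ and $\omega'_b$, and $P$ occupies $hY$. By symmetry we have shown that, throughout Case 3,
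\begin{equation}\label{dich}
\text{commutation}\iff P\text{ occupies }hY\iff P'\text{ occupies }gZ .
\end{equation}

Suppose commutation fails. Then neither of $\langle a\rangle$, $\langle b\rangle$ contains the other, and $P$ occupies neither $hY$ nor $Y_1$. Apply (\ref{dich}) at $\omega$ to both directions of $Y$, and at $h\omega$ to both directions of $hY_1$ and the reverse of $f$. This shows that the rungs at $\pm a$ and $\pm b$ are not $P'$-edges. Subtracting a constant so that $\pi'(\omega)=0$, we get
\[
\pi'(\omega'_{ia+lb})=l\beta_i,\qquad \pi'(\omega_{ia+lb})=c+i\alpha_l\qquad(i,l=\pm1).
\]
Here each $\alpha_l$ is $0$ or has the order of $a$, and each $\beta_i$ is $0$ or has the order of $b$. The rung at $ia+lb$ has slope $\delta_{il}=l\beta_i-i\alpha_l-c$, and $\delta_{il}=0$ unless $\alpha_l=\beta_i=0$.

If some $\beta_i\ne0$, then $\delta_{i,1}=\delta_{i,-1}=0$, so $i(\alpha_1+\alpha_{-1})=-2c\neq0$ and some $\alpha_l\ne0$. The converse is similar. In that event $\delta_{il}=\delta_{-i,l}=\delta_{i,-l}=0$, and so $\delta_{-i,-l}=-4c$. If $4c=0$, then $l\beta_i-i\alpha_l=c$ shows that the orders of $a$ and $b$ have the same odd part. If $4c\ne0$, then $\alpha_{-l}=\beta_{-i}=0$, so $\alpha_l$ and $\beta_i$ are both $\pm c$, and $a$ and $b$ have the same order. Either way one of $\langle a\rangle$, $\langle b\rangle$ contains the other, a contradiction.

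So all four rungs have slope $-c$, and $h^{-1}\rho^bY$ passes through $\omega'_{b-a}$ and $\omega'_{b+a}$. Since $2a\ne0$, this sheet is occupied by $P$. But then (\ref{dich}), applied at $\omega_{a+b}$, makes the rung at $b$ a $P'$-edge. This contradiction finishes Case 3.

\smallskip
We now know that $f$ and $gf$ have the same $Q$-slope, so $\pi_Q\circ g-\pi_Q$ has the same value at $\omega$ and $h\omega$. Also $g$ is the translation along the arc $he$, which starts in $h\omega$, so the argument can be repeated there. By connectedness $\pi_Q\circ g-\pi_Q$ is constant. The translations of $P$ generate $\langle\rho_P\rangle$, and the lemma follows.
\end{proof}

\begin{Theorem}\label{thm:affine}
Suppose all sheets of $X$ are cycles, as is the case when $H$ has no exceptional edge or $5$-cycle. Then there are a connected graph $K$, a direct sum $A=A_1\oplus\dots\oplus A_m$ of cyclic groups of orders dividing $n$, and sets $J_\kappa\subseteq A$ for $\kappa\in V(K)$, each consisting of at most one pair $\pm\alpha$ from each $A_i$, with the following properties.

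{\em (a)} $X$ is the graph on $V(K)\times A$ with edges $(\kappa,v)(\kappa',v)$ for $\kappa\kappa'\in E(K)$, and $(\kappa,v)(\kappa,v+\alpha)$ for $\alpha\in J_\kappa$.

{\em (b)} The automorphisms of $X$ are exactly the maps
\[
(\kappa,v)\mapsto(f_v(\kappa),\,Mv+c),
\]
where $M\in\Aut(A)$, $c\in A$, and the $f_v\in\Aut(K)$ satisfy $J_{f_v(\kappa)}=MJ_\kappa$ and $f_{v+\alpha}(\kappa)=f_v(\kappa)$ for all $\kappa$, all $v$ and all $\alpha\in J_\kappa$.

If $X$ has no skew automorphism, then $K=H$, $A=\bZ_n$ and $J_s=\{\pm j_s\}$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:commute}, the rotations of all frames generate an abelian group $A$ of permutations of $\Omega$. It is transitive by connectedness, and hence regular. Fix a core $K$ and identify $\Omega$ with $A$, taking $K$ as $0$. Each arc of $X^*$ then has a \emph{step} in $A$, and rotations preserve steps. Let $J_\kappa$ be the set of steps at $\kappa\in V(K)$. Note that an arc of $X^*$ is determined by its initial vertex and its step.

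Let $C_P\cong\bZ_n$ be the image of $\langle\rho_P\rangle$ in $A$. The function $\pi_P$ induces a homomorphism $A\to\bZ_n$ that is injective on $C_P$. The step of a sheet lies in $C_P$ if $P$ occupies the sheet, and in the kernel otherwise.

Every Sylow subgroup $U$ of some $C_P$ lies in the subgroup generated by a step. So for each frame $Q$, either $U\le C_Q$ or $\pi_Q$ vanishes on $U$. Applying the maps $\pi_Q$ shows that $A$ is the direct sum of the distinct subgroups $U$. Collect together those that lie in exactly the same groups $C_Q$, and call their sums $A_1,\dots,A_m$.

The non-zero primary components of a step lie in $C_Q$ exactly when $Q$ occupies its sheet. So each step lies in a single $A_i$, and its sheet is occupied by the frames with $A_i\le C_Q$. Hence $J_\kappa$ contains at most one pair from each $A_i$.

For each $i$ choose such a frame, and a power $r_i$ of its rotation whose image generates $A_i$. Every arc with step in $A_i$ joins its initial vertex to the image of that vertex under the corresponding power of $r_i$. Label the vertex $r_1^{v_1}\cdots r_m^{v_m}(\kappa)$ as $(\kappa,v)$, where $v=(v_1,\dots,v_m)$. Since the $r_i$ preserve steps, this labelling satisfies (a).

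Any automorphism permutes the cores and the frames, so it normalises $A$ and acts on $\Omega$ as $v\mapsto Mv+c$. It induces isomorphisms $f_v$ between cores. The conditions in (b) say precisely that it preserves the edges of $X^*$. If there is no skew automorphism, then the cores are the spokes, which gives the last statement.
\end{proof}

Let $N$ be the group of automorphisms with $M=1$ and $c=0$. Let $B$ be the group of all $M\in\Aut(A)$ for which some $f\in\Aut(K)$ satisfies $J_{f(\kappa)}=MJ_\kappa$ for all $\kappa$. Then
\[
\Aut(X)/N\cong A\rtimes B\qquad\text{and}\qquad|\Aut(X)|=|N|\,|A|\,|B| .
\]
For complete $H$ and no skew automorphism, $N$ is a product of symmetric groups, and this is the formula of \cite{CPZ}.

\subsection{The case of unit spans}

\begin{Theorem}\label{thm:units}
Suppose every sheet has modulus $n$, as is the case when all spans are units. Then either all sheets are cycles, and Theorem~{\em\ref{thm:affine}} applies, or $X=Y\cp K$ for a sheet $Y$ of valence at least $3$ and a connected graph $K$.
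\end{Theorem}
\begin{proof}
Let $Y$ be a sheet of valence at least $3$, and let $xz$ be an edge not in $Y$, with $x\in Y$. By Lemma~\ref{lem:prod} and connectedness, it suffices to find an isomorphism that moves $Y$ along edges onto a sheet occupied by the same frames, and takes $x$ to $z$. If $xz$ lies in $X^*$, we did this in the proof of Theorem~\ref{thm:product}. So suppose $x$ and $z$ lie in one core.

Let $P$ occupy $Y$, and let $Z$ be the sheet it occupies at $z$. Both $Y$ and $Z$ are $\rho_P$-invariant. If a frame $P'$ shares a layer edge at $x$ with $P$, then $\pi_{P'}$ is non-constant on the $P$-layer of $x$. The $P$-layer of $z$ meets the same cores, so $P'$ occupies $Z$. Any two frames occupying $Y$ are linked by two such moves. By symmetry, $Y$ and $Z$ are occupied by the same frames.

The rotations of these frames generate a group that is transitive on $Y$ and on $Z$. A core meets a sheet at most once, so the images of $xz$ form a perfect matching between $Y$ and $Z$ that preserves every $\pi_P$.

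Let $yy'$ be an edge of $Y$, and intersect all spokes containing it that belong to these frames. As $Y$ has valence at least $3$, the intersection contains no other edge of $Y$ at $y$ or $y'$. By convexity it meets $Y$ only in $y$ and $y'$. So it meets $Z$ in the two matched vertices, which are adjacent in $Z$ by convexity. Thus $Z$ also has valence at least $3$, and by symmetry the matching is an isomorphism.
\end{proof}

In the second case, write $X=\Gamma^m\cp K'$, where $\Gamma$ is the prime factor of $Y$ and $K'$ has no factor $\Gamma$. Then $\Aut(X)\cong(\Aut(\Gamma)\wr\Sym(m))\times\Aut(K')$. So Theorems~\ref{thm:affine} and~\ref{thm:units} together cover, for example, every $GI$-graph with $n$ prime.

\section{Vertex-transitive and Cayley $GI$-graphs}

In the setting of Theorem~\ref{thm:affine}, the graph $X$ is vertex-transitive if and only if the automorphisms $f$ in the definition of $B$ act transitively on $K$. No finite list of families can be expected, since $C_n\cp K$ is a vertex-transitive $GI$-graph for every connected vertex-transitive $K$. There is, however, an arithmetic criterion when the spans are distinct, which extends the results of \cite{CPZ} on primitive graphs.

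\begin{Theorem}\label{thm:VT}
Suppose the spans are distinct up to sign, and $X$ is not $G(10,2)$. Identify each vertex $s$ of $H$ with $\{\pm j_s\}$. Then $X$ is vertex-transitive if and only if the elements $\pm j_s$ form a coset of a subgroup $B$ of $\bZ_n^*$ that acts by multiplication as automorphisms of $H$. In that case, $X$ is a Cayley graph if and only if $B$ has a subgroup of index $2$ not containing $-1$.
\end{Theorem}
\begin{proof}
The first condition is clearly sufficient. Suppose $X$ is vertex-transitive. By Lemma~\ref{lem:square} the defining frame occupies every sheet. So the sheets partition the vertices, are isomorphic, and have modulus $n$.

If they are not cycles, then $X=Y\cp K$ by Theorem~\ref{thm:units}. Here $K$ is trivial, as the spans are distinct. So $X$ is $X_{11}$, $X_{33}$, or a graph from (\ref{seven}) with $k\ne1$ and $k^2\equiv\pm1$ mod $n$, and these satisfy the first condition. The graphs $X_{11}$ and $X_{33}$ are Cayley graphs, with $B=\langle-2\rangle\times\langle-1\rangle$. The graph $G(n,k)$ is a Cayley graph exactly when $k^2\equiv1$ mod $n$ \cite{NS,LS}. This agrees with the second condition.

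If the sheets are cycles, then all spans are units and there is no skew automorphism. Theorem~\ref{thm:affine} gives $\Aut(X)=\bZ_n\rtimes B$, with $B$ transitive on the elements $\pm j_s$. A vertex stabiliser has order $2$ and is generated by $-1\in B$. So a regular subgroup has index $2$, and meets $B$ in a subgroup $B_0$ of index $2$ not containing $-1$. Conversely, for any such $B_0$ the group $\bZ_n\rtimes B_0$ is regular.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

Theorems~\ref{thm:product} and~\ref{thm:ET} hold without restriction. We have not determined the full automorphism group when some sheet is not a cycle and some sheet has modulus less than $n$. This requires both an exceptional edge or $5$-cycle and a non-unit span.

The conclusion of Theorem~\ref{thm:units} can fail in that case. Take $H$ to be a path on four vertices, with $n=15$ and spans $5,3,6,5$. Then $X$ consists of three Petersen graphs, together with ten triangles, each joined by a matching to three corresponding vertices. So $\Sym(5)\times\Sym(3)$ acts on $X$ and contains skew automorphisms. But $X$ has no $4$-cycle, so it is not a Cartesian product.

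One may also allow some layers to have no layer edges. This brings in the $Y$-graphs and $H$-graphs studied by Biggs \cite{Biggs} and by Horton and Bouwer \cite{HB}, including the Coxeter and Biggs--Smith graphs. Lemma~\ref{lem:total} fails for the Coxeter graph, so an analogue of Theorem~\ref{thm:ET} for that larger class would need a different argument.

\end{document}
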